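\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Sharp antichain bounds in partition posets:\\ conditional Poisson and geometric schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the asymptotic size of the largest family of partitions in which no member refines another. Both for partitions of an $n$-element set (Rota's problem) and for partitions of the integer $n$, this size was known up to a constant factor only. For integer partitions, we prove that the largest antichain exceeds the largest level by a factor of at most $1+O(n^{-1/2}\log^2 n)$, where Canfield and Engel had obtained $e+o(1)$. The poset is thus asymptotically Sperner. For set partitions, the same ratio is shown to be asymptotic to $n^a(\log n)^{-a-1/4}$, with $a=(2-e\log 2)/4$, times a periodic factor given by an explicit quadratic program. The proofs view a random partition as an independent scheme conditioned upon its size. We decompose the independent variables further, so that a LYM inequality holds conditionally, and remove the conditioning by local limit bounds. Both results extend to unions of any number of antichains.

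\smallskip\noindent
\textbf{AMS subject classification:} 05D05, 06A07, 05A17, 60C05.\newline
\textbf{Keywords and phrases:} Sperner property; refinement order; partition lattice; conditional Poisson scheme; local limit theorem; log-concavity
\end{abstract}

\section{Introduction}

In many ranked posets, starting with the Boolean lattice, no antichain is larger than the largest level (see \cite{Engel} for an account of the theory). Much less is understood about partitions ordered by refinement. Write $d(P)$ for the size of a largest antichain of $P$ and $b(P)$ for that of a largest level. For the lattice $\Pi_n$ of partitions of an $n$-element set, Rota \cite{Rota} asked in 1967 whether $d=b$. Canfield \cite{Can78} showed that this fails for large $n$, which left the problem of finding $d(\Pi_n)$. The lower bound of Canfield and Harper \cite{CH95} and the upper bound of Canfield \cite{Can98} give
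\begin{equation}\label{eq:known1}
c_1\,\frac{n^a}{(\log n)^{a+1/4}}\le \frac{d(\Pi_n)}{b(\Pi_n)}\le c_2\,\frac{n^a}{(\log n)^{a+1/4}},\qquad a=\frac{2-e\log 2}{4},
\end{equation}
for two constants $c_1<c_2$. For the poset $\cP_n$ of partitions of the integer $n$, it is a long-standing question whether $d=b$, see the survey \cite{Can03}. Canfield and Engel \cite{CE99} proved that
\begin{equation}\label{eq:known2}
1\le d(\cP_n)/b(\cP_n)\le e+o(1).
\end{equation}
We are aware of no improvement of \eqref{eq:known1} or \eqref{eq:known2}.

Our purpose is to close both gaps. The approach comes from survey sampling. Building on H\'ajek \cite{Hajek}, Bertail and Cl\'emen\c{c}on \cite{BC16} study a fixed-size design as an independent design conditioned upon its size. A probability then becomes a ratio, and they bound the numerator by a quantity carrying the same local factor as the denominator, so that the two cancel. The variance governing their bound is what remains after regression on the size. We treat the density of an antichain in this way. The additional step is to reveal a $\sigma$-field $\cB$ that determines the size, and given which the partition moves along a product of chains with log-concave weights. An antichain then has conditional probability at most that of the heaviest level. No such product is visible in the partition itself: we create it by writing the multiplicities of the parts as sums of independent pieces, each devoted to one kind of split.

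Several ingredients are classical. The conditional representations of random partitions are found in \cite{Fristedt,AT94}. The Poisson decomposition of geometric multiplicities has been used for simulation in \cite{AD16}. The product theorem we need is due to Efron \cite{Efron}, Harper \cite{Har74}, and Hsieh and Kleitman \cite{HK73}. Building antichains from an additive statistic of small variance goes back to Alekseev and Engel (see \cite[Chapter 7]{Engel}) and, for $\Pi_n$, to \cite{Har85,CH95}. Our lower bound for $d(\Pi_n)$ optimizes that construction, and the main novelty lies in the upper bounds.

Section \ref{sec:back} sets the notation and recalls the two independent schemes. Section \ref{sec:prelim} gives the LYM inequality and the cost of conditioning. The main results are stated and proved in Section \ref{sec:main} and extended to unions of antichains in Section \ref{sec:ext}. Section \ref{sec:concl} lists what remains open, and the technical lemmas are proved in the Appendix.

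\section{Background and Preliminaries}\label{sec:back}

Throughout, $n$ is large, $c$ and $C$ are positive constants independent of $n$ that may change from line to line, $\II\{\cdot\}$ is an indicator and $\mathcal N$ is a standard normal variable. A probability mass function (pmf) $f$ on $\ZZ$ is \textit{log-concave} if its support is an interval and $f(k)^2\ge f(k-1)f(k+1)$ for all $k$. We write $\nabla f(k)=f(k+1)-f(k)$.

\subsection{Refinement orders and antichains}

An integer partition $\lambda$ is described by the multiplicities $m_j$ of its parts. Its size is $S=\sum_j jm_j$ and its number of parts is $K=\sum_j m_j$. A \textit{split} replaces a part $j+j'$ by two parts $j$ and $j'$, and a refinement is a succession of splits. The levels of $\cP_n$ are the sets $\{K=k\}$, of size $p(n,k)$, and $p(n)=|\cP_n|$. The \textit{type} of a set partition is the integer partition formed by its block sizes, and $B_n=|\Pi_n|$.

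To a family $\cA$ we attach a function $g:\cP_n\to[0,1]$. If $\cA\subset\cP_n$, then $g$ is its indicator. If $\cA\subset\Pi_n$, then $g(\lambda)$ is the proportion of the set partitions of type $\lambda$ that belong to $\cA$.

\subsection{Geometric and Poisson schemes}

In the \textit{geometric scheme}, the $m_j$ are independent with
\[
\PP\{m_j=m\}=(1-q^j)q^{jm},\qquad q=e^{-1/s},\qquad s=\sqrt{6n}/\pi .
\]
Given $S=n$, the partition $\lambda$ is uniform on $\cP_n$. Moreover (see \cite{Fristedt}),
\begin{equation}\label{eq:denom}
\PP\{S=n\}\sim(96n^3)^{-1/4}\ge cs^{-3/2}.
\end{equation}
In the \textit{Poisson scheme}, the $m_j$ are independent Poisson variables with means $\mu_j=r^j/j!$, where $re^r=n$. Then $\EE S=n$ and $Var(S)=n(r+1)$. Given $S=n$, the partition $\lambda$ is the type of a uniform element of $\Pi_n$, since $n!/\prod_j (j!^{m_j}m_j!)$ set partitions have this type. In both cases the density of $\cA$ in its poset is the ratio
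\begin{equation}\label{eq:ratio}
\EE[g(\lambda)\mid S=n]=\frac{\EE[g(\lambda)\II\{S=n\}]}{\PP\{S=n\}}.
\end{equation}

Two block sizes matter in the Poisson scheme. Set
\[
\xi=\frac{er}{4},\qquad \ell=\lfloor\xi\rfloor,\qquad \Lambda=\frac{4^\xi}{\sqrt{2\pi\xi}}=\Big(\frac nr\Big)^{1-2a}\Big(\frac{\pi er}{2}\Big)^{-1/2}.
\]
By Stirling's formula, for fixed $i,l\in\ZZ$,
\begin{equation}\label{eq:stirling}
\mu_{\ell+i}\sim\Lambda\,(4/e)^{i-(\xi-\ell)},\qquad \mu_{2\ell+l}\sim\Lambda\,2^{-1/2}(2/e)^{l-2(\xi-\ell)}.
\end{equation}
Since $\mu_j/\mu_{j-1}=r/j$, we also have, for fixed $I$,
\begin{equation}\label{eq:decay}
\mu_{j-1}\le0.7\mu_j\quad(j\le\ell+I),\qquad \mu_{j+1}\le0.75\mu_j\quad(j\ge2\ell-I).
\end{equation}

\section{Preliminary Results}\label{sec:prelim}

We first isolate the laws under which antichains are easy to bound, and then measure the effect of the conditioning in \eqref{eq:ratio}.

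\subsection{Random chains with prescribed marginals}

We use two published results. The first is the product theorem for weighted chains. The second is \cite[Lemma 2]{Bender}.

\begin{theorem}\label{thm:cited}
(i) \textup{(\cite{Efron,Har74,HK73})} Let $T=(T_1,\dots,T_N)$ have independent coordinates with log-concave pmfs of finite support. Then $\sum T_i$ has a log-concave pmf. The conditional laws of $T$ given $\sum T_i=k$ can be realized by vectors $T^{(k)}$ on one probability space, in such a way that $T^{(k+1)}$ is obtained from $T^{(k)}$ by adding $1$ to one coordinate.

(ii) Let $W_n$ have a log-concave pmf, with $(W_n-a_n)/\sigma_n\Rightarrow\mathcal N$ and $\sigma_n\to\infty$. Then
\[
\sup_k\Big|\sqrt{2\pi}\,\sigma_n\PP\{W_n=k\}-e^{-(k-a_n)^2/(2\sigma_n^2)}\Big|\to0 .
\]
\end{theorem}

\begin{definition}
A law $\rho$ on $\cP_n$ is \emph{normal} if the values of $K$ under $\rho$ form an interval, and there is a random sequence $(\lambda^{(k)})$ indexed by these values such that $\lambda^{(k)}$ has law $\rho(\cdot\mid K=k)$ and $\lambda^{(k+1)}$ is a split of $\lambda^{(k)}$.
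\end{definition}

\begin{lemma}\label{lem:LYM}
\textsc{(LYM inequality)} Let $\cA$ be a union of $h$ antichains of $\cP_n$ or of $\Pi_n$, and let $\rho$ be normal. Then $\sum_k\EE_\rho[g(\lambda)\mid K=k]\le h$. In particular, $\EE_\rho[g(\lambda)]$ is at most the sum of the $h$ largest values of $\rho\{K=k\}$. If $h=1$, then for every function $\omega\ge0$,
\[
\EE_\rho[\omega(K)g(\lambda)]\le\max_k\,\omega(k)\rho\{K=k\}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $\sum_kg(\lambda^{(k)})\le h$ along every sequence of successive splits. This is clear for $\cP_n$. For $\Pi_n$, choose a chain of set partitions with these types and apply a uniform random permutation to the ground set. Each member of the chain becomes uniform within its type, and the chain meets $\cA$ at most $h$ times. Taking expectations gives the claim.
\end{proof}

\subsection{The cost of conditioning upon the size}

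In the next two lemmas, a group of unused multiplicities supplies the local factor that cancels the denominator of \eqref{eq:ratio}. Both are proved in the Appendix.

\begin{lemma}\label{lem:geo}
\textsc{(Geometric scheme)} Let $J=\lfloor s\rfloor$, and let $D$ be one of the intervals $(J,2J]$ and $(2J,3J]$. If $Y\ge0$ and the pair $(Y,(m_j)_{j\notin D})$ is independent of $(m_j)_{j\in D}$, then $\EE[Y\mid S=n]\le C\,\EE Y$.
\end{lemma}

\begin{lemma}\label{lem:poi}
\textsc{(Poisson scheme)} Fix $I\ge0$ and let $D=(\ell+I,2\ell-I)$. Then $\PP\{S=n\}\sim(2\pi n(r+1))^{-1/2}$. Moreover $\PP\{E\mid S=n\}=\PP\{E\}+o(1)$, uniformly over the events $E$ determined by $(m_j)_{j\notin D}$.
\end{lemma}

\section{Main Results - Largest Antichains under Refinement}\label{sec:main}

\subsection{Partitions of an integer}

\begin{theorem}\label{thm:int}
Let $k_n=\lfloor s\log s\rfloor$, with $s=\sqrt{6n}/\pi$. There are universal constants $c,C>0$ such that, for $n$ large, every antichain $\cA$ of $\cP_n$ satisfies
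\begin{equation}\label{eq:main1}
\sum_{\lambda\in\cA}\Big(1+c\min\Big\{1,\frac{(K(\lambda)-k_n)^2}{n}\Big\}\Big)\le\Big(1+C\,\frac{\log^2n}{\sqrt n}\Big)p(n,k_n).
\end{equation}
In particular,
\[
\frac{d(\cP_n)}{b(\cP_n)}=1+O\Big(\frac{\log^2n}{\sqrt n}\Big)\qquad\text{and}\qquad d(\cP_n)\sim\frac{\pi}{e\sqrt{6n}}\,p(n).
\]
\end{theorem}

\begin{remark}
\textsc{(Stability)} An antichain of maximum size has at least $p(n,k_n)$ members. By \eqref{eq:main1}, for $1\le t\le n^{1/4}/\log n$, all but a fraction $O(t^{-2})$ of them satisfy $|K-k_n|\le t\,n^{1/4}\log n$. The standard deviation of $K$ over $\cP_n$ is much larger, of order $n^{1/2}$.
\end{remark}

\begin{proof}
We work in the geometric scheme, with $J=\lfloor s\rfloor$. Set
\[
K_0=\sum_{j\le J}m_j,\qquad K'=\sum_{j>J}m_j .
\]

\noindent\textbf{A supply of labelled parts.} The generating function of $m_j$ is
\[
\frac{1-q^j}{1-q^jz}=\exp\Big(\sum_{i\ge1}\frac{q^{ji}}{i}(z^i-1)\Big).
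\]
For $j>3J$ we may therefore write $m_j=N_j+R_j$, where $N_j$ is Poisson with mean $q^j$, $R_j$ is a nonnegative integer, and all these variables are independent. The parts counted by the $N_j$ can be generated as $3J+1+y_1,\dots,3J+1+y_L$. Here $y_1,y_2,\dots$ is an infinite i.i.d.\ sequence with $\PP\{y_i=y\}=(1-q)q^y$, and $L$ is an independent Poisson variable with mean $q^{3J+1}/(1-q)\ge s/21$. The event $G=\{L\ge s/40\}$ fails with probability at most $e^{-cs}$.

For $j\le J$, put
\[
L_j=\Big\lfloor\frac{s}{50\,j\log s}\Big\rfloor .
\]
Since $\sum_jL_j\le s/40$, we can fix disjoint sets $I_j\subset\{1,\dots,\lfloor s/40\rfloor\}$ with $|I_j|=L_j$. For $i\in I_j$, let $z_i=\lfloor y_i/j\rfloor$. This variable has the same law as $m_j$ and is independent of $y_i\bmod j$. Define
\[
M_j=m_j+\sum_{i\in I_j}z_i .
\]
Let $\cB$ be generated by the $M_j$, by the residues $y_i\bmod j$ for $i\in I_j$, by the remaining $y_i$, by $L$, by the $R_j$, and by the $m_j$ with $J<j\le3J$. Then $K'$ is $\cB$-measurable. On $G$, the parts of size $j$ and the parts labelled by $I_j$ contribute to $S$ the amount $jM_j$ plus a $\cB$-measurable term. Hence $G\cap\{S=n\}\in\cB$.

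\medskip\noindent\textbf{The conditional law is normal.} Given $\cB$, the vectors $(m_j,(z_i)_{i\in I_j})$, $j\le J$, are independent. Each is uniform among the nonnegative integer vectors with sum $M_j$. Thus $m_j$ is constant if $L_j=0$, and otherwise has a pmf proportional to $\binom{M_j-m+L_j-1}{L_j-1}$ on $0\le m\le M_j$, which is log-concave. Theorem \ref{thm:cited}(i) couples the laws of $(m_j)_{j\le J}$ given $\cB$ and $K_0=k$, so that one $m_j$ increases by $1$ at each step.

At such a step, decrease one $z_i$ with $i\in I_j$ by $1$, choosing $i$ with probability $z_i/N$, where $N=M_j-m_j$ before the step. This turns the uniform law on vectors with sum $N$ into the uniform law on vectors with sum $N-1$, because each of the latter receives the weight $\sum_i(z_i+1)/N=(N-1+L_j)/N$. On $G$, the combined step splits a part of size $j$ off the $i$-th labelled part. Consequently, on $G\cap\{S=n\}$, the law of $\lambda$ given $\cB$ is normal.

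\medskip\noindent\textbf{Comparison with a fixed level.} Let $F(k)=\PP\{K_0=k\mid\cB\}$ and $f(k)=\PP\{K_0=k\}$. The pmf $F$ is log-concave and depends on the $M_j$ only. Put
\[
\varepsilon=s\|F-f\|_\infty+s^2\|\nabla F-\nabla f\|_\infty,\qquad\delta=\varepsilon+1/s .
\]
Define the real number $k_0$ by $q^{k_0+1}(1-q^J)=1-q$, and let $x(k)=(k-k_0)/s$ and $\psi(x)=\exp(-x-e^{-x})$. The next two lemmas, proved in the Appendix, show that $F$ is close to $f$ and that missing its mode has only a quadratic cost.

\begin{lemma}\label{lem:eps}
We have $\EE[\varepsilon^2]\le C(\log s)^2/s$.
\end{lemma}

\begin{lemma}\label{lem:shape}
(i) We have $k_0+\EE K'=k_n+O(1)$ and $s\max f\to1/e$. Uniformly for bounded $x(k)$, $sf(k)=\psi(x(k))+o(1)$.

(ii) For every realization of $F$ and every $k\in\ZZ$,
\[
c\min\{1,x(k)^2\}-C\delta^2\le s\big(\max F-F(k)\big)\le C\big(x(k)^2+\delta^2\big).
\]
\end{lemma}

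Let $x_*=x(k_n-K')$ and $\omega(k)=1+c_0\min\{1,(k-k_n)^2/s^2\}$, with $0<c_0\le1$. Given $k$, write $x=x(k-K')$, so that $(k-k_n)/s=x-x_*$. Since $sF\le C+\varepsilon$,
\[
\min\{1,(x-x_*)^2\}\;sF(k-K')\le C\big(\min\{1,x^2\}+x_*^2+\varepsilon^2\big).
\]
Apply the left inequality of Lemma \ref{lem:shape}(ii) at $k-K'$ and the right one at $k_n-K'$. If the constant $c_0$ is small enough, we obtain for all $k$
\[
\omega(k)F(k-K')\le F(k_n-K')+C(x_*^2+\delta^2)/s .
\]
By Lemma \ref{lem:LYM}, the right-hand side bounds $\EE[\omega(K)g(\lambda)\mid\cB]$ on $G\cap\{S=n\}$. Also $\EE[F(k_n-K')\II\{G\}\mid S=n]\le p(n,k_n)/p(n)$. Therefore
\begin{equation}\label{eq:almost}
\frac1{p(n)}\sum_{\lambda\in\cA}\omega(K(\lambda))\le\frac{p(n,k_n)}{p(n)}+\frac Cs\,\EE[x_*^2+\delta^2\mid S=n]+2\PP\{G^c\mid S=n\}.
\end{equation}

\noindent\textbf{Removing the conditioning.} Lemma \ref{lem:geo} applies to $\delta^2$ and to $\II\{G^c\}$. By Lemma \ref{lem:shape}(i), $s|x_*|\le|K'-\EE K'|+C$. Write $K'-\EE K'$ as the contribution of the sizes in $(J,2J]$ plus that of the larger sizes. Lemma \ref{lem:geo} applies to the square of each term, and $Var(K')=\sum_{j>J}q^j/(1-q^j)^2\le Cs$. Hence
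\begin{equation}\label{eq:errors}
\EE[x_*^2+\delta^2\mid S=n]\le C\,\frac{\log^2s}{s},\qquad\PP\{G^c\mid S=n\}\le Ce^{-cs}.
\end{equation}
In particular $p(n,k)/p(n)=\EE[F(k-K')\mid S=n]+O(e^{-cs})$. Since $x(k-K')=(k-k_n)/s+x_*$, Lemma \ref{lem:shape}(i) and \eqref{eq:errors} give the classical estimate (see \cite{ACG42})
\begin{equation}\label{eq:gumbel}
s\,p(n,k)/p(n)=\psi\big((k-k_n)/s\big)+o(1),\quad\text{uniformly for }k-k_n=O(s).
\end{equation}
Thus $p(n,k_n)\sim p(n)/(es)$, and \eqref{eq:main1} follows from \eqref{eq:almost} and \eqref{eq:errors}. The other assertions follow because $p(n,k_n)\le b(\cP_n)\le d(\cP_n)$.
\end{proof}

\subsection{Partitions of a set}

Call a pair of real sequences $(u_i)_{i\in\ZZ}$, $(v_l)_{l\in\ZZ}$ \textit{admissible} if
\begin{equation}\label{eq:adm}
u_i+u_{i'}+v_{i+i'}\ge1\qquad\text{for all }i,i'\in\ZZ .
\end{equation}
For real $t$, put $w_i=(4/e)^{i-t}$ and $w'_l=2^{-1/2}(2/e)^{l-2t}$, and define
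\[
Q_t(u,v)=\sum_iw_iu_i^2+\sum_lw'_lv_l^2,\qquad\kappa(t)=\inf_{(u,v)\text{ admissible}}Q_t(u,v).
\]

\begin{theorem}\label{thm:set}
The function $\kappa$ is positive, finite, continuous and $1$-periodic. With $re^r=n$, $\xi=er/4$ and $\Lambda=4^\xi/\sqrt{2\pi\xi}$, we have
\[
d(\Pi_n)\sim\frac{B_n}{\sqrt{2\pi\Lambda\,\kappa(\xi)}}.
\]
Equivalently,
\[
\frac{d(\Pi_n)}{b(\Pi_n)}\sim\frac{(\pi e/2)^{1/4}}{\sqrt{\kappa(er/4)}}\;\frac{n^a}{(\log n)^{a+1/4}}.
\]
\end{theorem}

\begin{remark}
The two forms are equivalent because $b(\Pi_n)\sim B_n\,r/\sqrt{2\pi n}$, see \cite{Har67}. The proof shows that suitable slabs of an additive statistic of the block sizes are asymptotically largest antichains.
\end{remark}

\begin{proof}
We work in the Poisson scheme. The two bounds match because of the following duality statement, proved in the Appendix.

\begin{lemma}\label{lem:dual}
The function $\kappa$ has the properties stated in the theorem. Fix $t$ and $\eta\in(0,\kappa(t))$.

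(i) There are a finite set $\cT$ of pairs $\tau=(i,i')\in\ZZ^2$ and positive numbers $\alpha_\tau,\beta_\tau,\gamma_\tau$ such that, for all $i$ and $l$,
\[
\sum_{\tau=(i,\cdot)}\alpha_\tau+\sum_{\tau=(\cdot,i)}\beta_\tau\le w_i,\qquad\sum_{\tau=(i,i'):\,i+i'=l}\gamma_\tau\le w'_l,
\]
and $\kappa_-:=\sum_{\tau}(1/\alpha_\tau+1/\beta_\tau+1/\gamma_\tau)^{-1}\ge\kappa(t)-\eta$.

(ii) There are an integer $I\ge0$ and an admissible pair $(u,v)$ with values in $[0,2]$ such that $u_i=0$ for $i>I$, $v_l=0$ for $l<-I$, and $\kappa_+:=Q_t(u,v)\le\kappa(t)+\eta$.
\end{lemma}

We also need the law of a Poisson variable given two linear statistics. As in \cite{BC16}, its variance is the residual variance of a linear regression. The proof is again in the Appendix.

\begin{lemma}\label{lem:three}
Let $X,Y,Z$ be independent Poisson variables with means $\alpha,\beta,\gamma$. Given $X+Z=U$ and $Y+Z=V$, the pmf of $X$ is log-concave with finite support. Suppose that $\alpha,\beta,\gamma\in[c\Lambda,C\Lambda]$ with $\Lambda\to\infty$, and that $|U-\alpha-\gamma|$ and $|V-\beta-\gamma|$ are at most $\Lambda^{0.6}$. Then this conditional law is asymptotically normal with variance $(1/\alpha+1/\beta+1/\gamma)^{-1}$.
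\end{lemma}

It suffices to argue along subsequences on which $\xi-\ell$ converges to some $t\in[0,1]$. Then $\kappa(\xi)\to\kappa(t)$ and, by \eqref{eq:stirling}, $\mu_{\ell+i}\sim\Lambda w_i$ and $\mu_{2\ell+l}\sim\Lambda w'_l$. Fix $\eta\in(0,\kappa(t))$.

\medskip\noindent\textbf{Upper bound.} Use Lemma \ref{lem:dual}(i) to decompose the multiplicities into independent Poisson pieces. For each $\tau=(i,i')\in\cT$, we take
\begin{itemize}
\item a piece $X_\tau$ of $m_{\ell+i}$, with a fraction $\alpha_\tau/w_i$ of its mean;
\item a piece $Y_\tau$ of $m_{\ell+i'}$, with a fraction $\beta_\tau/w_{i'}$ of its mean;
\item a piece $Z_\tau$ of $m_{2\ell+i+i'}$, with a fraction $\gamma_\tau/w'_{i+i'}$ of its mean.
\end{itemize}
The means of these pieces are asymptotic to $\Lambda\alpha_\tau$, $\Lambda\beta_\tau$ and $\Lambda\gamma_\tau$. Let $\cB$ be generated by the sums $X_\tau+Z_\tau$ and $Y_\tau+Z_\tau$, and by all the pieces and multiplicities left over. The three pieces attached to $\tau$ contribute
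\[
(\ell+i)(X_\tau+Z_\tau)+(\ell+i')(Y_\tau+Z_\tau)
\]
to the size, so $S$ is $\cB$-measurable. So is $K-\sum_\tau X_\tau$. Given $\cB$, the $X_\tau$ are independent and log-concave, and they determine $\lambda$. Increasing $X_\tau$ by $1$ splits a part $2\ell+i+i'$ into $\ell+i$ and $\ell+i'$. By Theorem \ref{thm:cited}(i), the law of $\lambda$ given $\cB$ is normal on $\{S=n\}$.

Let $G\in\cB$ be the event that all the sums $X_\tau+Z_\tau$ and $Y_\tau+Z_\tau$ are within $\Lambda^{0.6}$ of their means. Chernoff's bound gives $\PP\{G^c\}\le C\exp(-c\Lambda^{0.2})$. By Lemma \ref{lem:poi}, $\PP\{G^c\mid S=n\}=o(\Lambda^{-1/2})$. Along any sequence of outcomes in $G$, Lemma \ref{lem:three} shows that the conditional law of $K$ is asymptotically normal with variance $\kappa_-\Lambda$. This law is log-concave, so Theorem \ref{thm:cited}(ii) yields, uniformly on $G$,
\[
\max_k\PP\{K=k\mid\cB\}\sim(2\pi\kappa_-\Lambda)^{-1/2}.
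\]
Lemma \ref{lem:LYM} and \eqref{eq:ratio} now give $d(\Pi_n)/B_n\le(1+o(1))(2\pi\kappa_-\Lambda)^{-1/2}$.

\medskip\noindent\textbf{Lower bound.} With $(u,v)$ as in Lemma \ref{lem:dual}(ii), define
\[
\phi_j=\begin{cases}3,&j\le0.9\ell,\\ u_{j-\ell}-v_{j-2\ell},&0.9\ell<j\le2.5\ell,\\ -j^2,&j>2.5\ell.\end{cases}
\]
We claim that $\phi_j+\phi_{j'}-\phi_{j+j'}\ge1$ for all $1\le j\le j'$. There are three cases.
\begin{itemize}
\item If $j\le0.9\ell$, then $\phi_j=3$. Also $\phi_{j+j'}\le\phi_{j'}+2$, because $\phi$ successively equals $3$, lies in $[0,2]$, lies in $[-2,0]$ and equals $-j^2$.
\item If $j>0.9\ell$ and $j+j'\le2.5\ell$, then $j,j'<1.6\ell$ and $j+j'>1.8\ell$. The claim is then exactly \eqref{eq:adm}.
\item If $j+j'>2.5\ell$, it follows from $\phi_j\ge-j^2$ and $\phi_{j'}\ge-j'^2$.
\end{itemize}
Thus $\Psi=\sum_j\phi_jm_j$ increases by at least $1$ at every split. For each real $y$, the set partitions whose type satisfies $y\le\Psi<y+1$ therefore form an antichain.

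The weights $\phi_j$ vanish on $(\ell+I,2\ell-I)$. By \eqref{eq:stirling}, \eqref{eq:decay} and dominated convergence, $\sum_j\mu_j\phi_j^2\sim\kappa_+\Lambda$ and $\sum_j\mu_j|\phi_j|^3=O(\Lambda)$. Expanding the characteristic function shows that $(\Psi-\EE\Psi)/\sigma\Rightarrow\mathcal N$, with $\sigma^2=\kappa_+\Lambda$. By Lemma \ref{lem:poi}, this remains true given $S=n$. For fixed $\theta>0$, the interval $[\EE\Psi-\theta\sigma,\EE\Psi+\theta\sigma]$ is covered by at most $2\theta\sigma+1$ half-open unit intervals. Hence
\[
\liminf\,\sigma\,d(\Pi_n)/B_n\ge\PP\{|\mathcal N|\le\theta\}/(2\theta).
\]
The right-hand side tends to $(2\pi)^{-1/2}$ as $\theta\to0$. Letting $\eta\to0$ in the two bounds completes the proof.
\end{proof}

\section{Extensions to unions of antichains}\label{sec:ext}

Lemma \ref{lem:LYM} is not restricted to a single antichain. Let $d_h(P)$ be the largest size of a union of $h$ antichains of $P$, and let $b_h(P)$ be the total size of its $h$ largest levels.

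\begin{theorem}\label{thm:ext}
Uniformly in $h\ge1$, as $n\to\infty$,
\[
d_h(\cP_n)\sim b_h(\cP_n)\qquad\text{and}\qquad d_h(\Pi_n)\sim B_n\,\PP\Big\{|\mathcal N|\le\frac{h}{2\sqrt{\Lambda\kappa(\xi)}}\Big\}.
\]
\end{theorem}

\begin{proof}
For $\cP_n$ we have $b_h\le d_h$, and we may assume that $h/s\to\theta\in[0,\infty]$. If $\theta=0$, then $d_h\le hd$, while $b_h\ge(1-o(1))hd$ by \eqref{eq:gumbel} and Theorem \ref{thm:int}. If $\theta=\infty$, then $b_h\sim p(n)$ by \eqref{eq:gumbel}. Otherwise, let $\Gamma$ be the largest integral of $\psi$ over an interval of length $\theta$. By \eqref{eq:gumbel}, $\liminf b_h/p(n)\ge\Gamma$. The sum of the $h$ largest values of $F$ exceeds the corresponding sum for $f$ by at most $h\varepsilon/s$. The latter sum tends to $\Gamma$ by Lemma \ref{lem:shape}(i), since $f$ is log-concave. Lemma \ref{lem:LYM} and \eqref{eq:errors} then give $\limsup d_h/p(n)\le\Gamma$.

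For $\Pi_n$, assume that $\xi-\ell\to t$ and $h/\sqrt\Lambda\to\theta\in[0,\infty]$. Each set $\{y\le\Psi<y+h\}$ is a union of $h$ antichains. If $\theta=0$, use $d_h\le hd$, and repeat the covering argument above with intervals of length $h$. If $\theta>0$, the conditional limit law of $\Psi$ gives
\[
\liminf d_h/B_n\ge\PP\{|\mathcal N|\le\theta/(2\sqrt{\kappa_+})\}.
\]
Lemma \ref{lem:LYM} and the local limit theorem for $K$ given $\cB$ give the reverse inequality for the upper limit, with $\kappa_-$ in place of $\kappa_+$. It remains to let $\eta\to0$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the asymptotic size of the largest antichains, and of the largest unions of antichains, in the refinement orders on integer partitions and on set partitions. In both cases the argument passes to an independent scheme, reveals enough information to fix the size, and applies the LYM inequality to what is left. Two questions remain. We have not proved the exact equality $d(\cP_n)=b(\cP_n)$: the modes of our conditional laws fluctuate, and this is the source of the error term in Theorem \ref{thm:int}. We also have no closed form for $\kappa$, and have not shown that it is nonconstant. It is the increasing limit of the finite programs used in the proof of Lemma \ref{lem:dual}.

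\section*{Appendix - Technical Proofs}

In the geometric scheme, the characteristic function $\varphi_j(t)=\EE e^{\ii tm_j}$ satisfies
\begin{equation}\label{eq:cf}
|\varphi_j(t)|^{-2}=1+\frac{\sin^2(t/2)}{\sinh^2(j/2s)}.
\end{equation}

\subsection*{Proof of Lemma \ref{lem:geo}}

Let $T=\sum_{j\in D}jm_j$. As $j\le3s$ on $D$, formula \eqref{eq:cf} gives
\[
|\EE e^{\ii tT}|\le\exp\Big(-c\sum_{j\in D}(1-\cos jt)\Big)\le e^{-c(J-A(t))},\qquad A(t)=\Big|\sum_{j\in D}e^{\ii jt}\Big| .
\]
If $2\pi/J\le|t|\le\pi$, then $A(t)\le\pi/|t|\le J/2$. If $|t|\le2\pi/J$, we keep only the pairs with $|j-j'|\le J/2$ to get
\[
2J(J-A(t))\ge J^2-A(t)^2=\sum_{j,j'\in D}\big(1-\cos((j-j')t)\big)\ge cJ^4t^2 .
\]
By Fourier inversion, $\max_y\PP\{T=y\}\le Cs^{-3/2}$. Since $T$ is independent of $(Y,S-T)$, it follows that $\EE[Y\II\{S=n\}]\le Cs^{-3/2}\EE Y$. Dividing by \eqref{eq:denom} proves the lemma.

\subsection*{Proof of Lemma \ref{lem:poi}}

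Let $T=\sum_{j\in D}jm_j$, $T'=S-T$ and $V=n(r+1)$. By \eqref{eq:stirling} and \eqref{eq:decay}, $Var(T')=O(r^2\Lambda)=o(V)$, so $Var(T)\sim V$. For $|t|\le n^{-0.4}$,
\[
\EE e^{\ii t(T-\EE T)}=\exp\big(-Var(T)t^2/2+O(nr^2|t|^3)\big),
\]
and the error term tends to $0$ uniformly. The interval $D$ contains $j_0=\lfloor r\rfloor$ and $j_0+1$, and the two corresponding means are $n^{1-o(1)}$. Moreover
\[
1-\cos t\le2(1-\cos j_0t)+2(1-\cos(j_0+1)t).
\]
Hence $|\EE e^{\ii tT}|\le\exp(-n^{0.1})$ for $n^{-0.4}\le|t|\le\pi$. Fourier inversion gives, uniformly in $y$,
\[
\sqrt{2\pi V}\,\PP\{T=y\}=e^{-(y-\EE T)^2/(2V)}+o(1).
\]
Since $\EE S=n$, conditioning on $(m_j)_{j\notin D}$ yields
\[
\sqrt{2\pi V}\,\PP\{E,\,S=n\}=\EE\big[\II\{E\}e^{-(T'-\EE T')^2/(2V)}\big]+o(1)=\PP\{E\}+o(1).
\]
Both assertions follow.

\subsection*{Proof of Lemma \ref{lem:eps}}

Let $\Phi_j(t)=\EE[e^{\ii tm_j}\mid M_j]$. The characteristic functions of $F$ and $f$ are $\Phi=\prod_{j\le J}\Phi_j$ and $\varphi=\prod_{j\le J}\varphi_j$. The $\Phi_j$ are independent, with means $\varphi_j$. The variable $M_j$ is a sum of $L_j+1$ i.i.d.\ terms, one of which is $m_j$. By symmetry, $\Phi_j$ is the conditional expectation of the average of $e^{\ii tz}$ over these terms $z$. Jensen's inequality therefore gives
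\[
\EE|\Phi_j|^2\le A_j:=|\varphi_j|^2+\frac{1-|\varphi_j|^2}{L_j+1}\le1 .
\]
Write $y=st$, with $|t|\le\pi$. By \eqref{eq:cf}, $|\varphi_j|^{-2}-1\le y^2/j^2$. Hence
\begin{align*}
\EE|\Phi-\varphi|^2&\le\prod_jA_j-\prod_j|\varphi_j|^2\le\Big(\prod_jA_j\Big)\sum_j\Big(1-\frac{|\varphi_j|^2}{A_j}\Big)\\
&\le\Big(\prod_jA_j\Big)\sum_{j\le J}\frac{y^2}{j^2(L_j+1)}\le Cy^2\,\frac{\log^2s}{s}\prod_jA_j .
\end{align*}
For $j\le16$, formula \eqref{eq:cf} and the bound $|y|\le\pi s$ give
\[
A_j\le\frac{C}{1+y^2}+C\,\frac{\log s}{s}\le C(1+|y|)^{-1/2}.
\]
Thus $\prod_jA_j\le C(1+|y|)^{-8}$. By Fourier inversion,
\[
\varepsilon\le\frac1{2\pi}\int_{-\pi s}^{\pi s}(1+|y|)\,|\Phi-\varphi|(y/s)\,dy .
\]
Minkowski's inequality now yields $(\EE\varepsilon^2)^{1/2}\le Cs^{-1/2}\log s\int_{\mathbb R}(1+|y|)^{-2}dy$, as required.

\subsection*{Proof of Lemma \ref{lem:shape}}

(i) The partitions into exactly $k$ parts, each at most $J$, have generating function $q^k\prod_{i=1}^{J-1}(1-q^{k+i})/(1-q^i)$. Therefore, for $k\ge0$,
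\[
f(k)=q^k(1-q^J)\prod_{i=1}^{J-1}(1-q^{k+i}),\qquad\frac{\nabla f(k)}{f(k)}=(1-q)\,\frac{e^{-x(k)}-1}{1-q^{k+1}}.
\]
The second formula shows that $f$ is log-concave and is maximal at $\lceil k_0\rceil$. For bounded $x=x(k)$, the definition of $k_0$ gives $q^k=O(1/s)$, $sq^k(1-q^J)\sim e^{-x}$ and $\sum_{i=1}^{J-1}q^{k+i}\sim e^{-x}$. Hence $sf(k)\sim\psi(x)$, and $s\max f\to\psi(0)=1/e$. Finally,
\[
k_0=s\log s+s\log(1-q^J)+O(1),\qquad\EE K'=\sum_{j>J}\frac1{e^{j/s}-1}=-s\log(1-q^J)+O(1),
\]
the last estimate by comparison with an integral.

(ii) We have $s\max F\le C+\varepsilon$. Both inequalities are therefore trivial when $\delta\ge\delta_0$, for any fixed $\delta_0>0$. By the formulas above, for $|x(k)|\le1$,
\[
|s^2\nabla F(k)+\vartheta(k)x(k)|\le\varepsilon,\qquad\text{where }c\le\vartheta(k)\le C .
\]
Choose a constant $C_1\ge1$ such that, whenever $C_1\delta\le|x(k)|\le1$, the increment $\nabla F(k)$ has the sign of $-x(k)$ and $s^2|\nabla F(k)|\ge c|x(k)|/2$. Take $\delta_0=1/(8C_1)$ and assume $\delta<\delta_0$. Since $F$ is log-concave and $\delta\ge1/s$, every mode $\hat k$ of $F$ satisfies $|x(\hat k)|\le2C_1\delta$.

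Write $x=x(k)$. If $|x|\le1$, there are at most $Cs(|x|+\delta)$ increments between $k$ and $\hat k$, each of size at most $Cs^{-2}(|x|+\delta)$. This gives the right inequality, which is trivial for $|x|>1$.

The left inequality is trivial for $|x|\le4C_1\delta$. If $4C_1\delta<|x|\le1$, we sum the increments located between $x/2$ and $x$. There are at least $s|x|/4$ of them, all of the same sign and of size at least $c|x|/s^2$. Hence $s(\max F-F(k))\ge cx^2$. The case $|x|>1$ follows because $F$ is monotone on each side of its mode.

\subsection*{Proof of Lemma \ref{lem:dual}}

The pair $u_i=\II\{i\le0\}$, $v_l=\II\{l\ge2\}$ is admissible and has finite cost. The constraint $2u_0+v_0\ge1$ alone forces $\kappa>0$. Shifting $u$ by $1$ and $v$ by $2$ shows that $\kappa$ is $1$-periodic. Replacing $t$ by $t'$ multiplies each weight by a factor between $e^{-|t-t'|}$ and $e^{|t-t'|}$, so $\kappa$ is continuous.

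Let $\kappa_N\le\kappa(t)$ be the minimum of $Q_t$ under only those constraints \eqref{eq:adm} with $|i|,|i'|\le N$. This is a finite-dimensional quadratic program. Let $(u,v)$ be its minimizer. The Karush--Kuhn--Tucker conditions provide multipliers $\nu_\tau\ge0$, vanishing unless the constraint $\tau$ is tight, such that
\[
w_iu_i=\sum_{\tau=(i,\cdot)}\nu_\tau+\sum_{\tau=(\cdot,i)}\nu_\tau,\qquad w'_lv_l=\sum_{\tau=(i,i'):\,i+i'=l}\nu_\tau .
\]
All entries of $(u,v)$ are thus nonnegative. Each positive entry occurs in a tight constraint, and so is at most $1$. Multiplying the two identities by $u_i$ and $v_l$ and summing gives $\kappa_N=\sum_\tau\nu_\tau$.

Let $\cT=\{\tau:\nu_\tau>0\}$. For $\tau=(i,i')\in\cT$, the numbers $u_i$, $u_{i'}$ and $v_{i+i'}$ are positive with sum $1$. Set
\[
\alpha_\tau=\nu_\tau/u_i,\qquad\beta_\tau=\nu_\tau/u_{i'},\qquad\gamma_\tau=\nu_\tau/v_{i+i'} .
\]
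The inequalities on the sums in (i) hold, and $(1/\alpha_\tau+1/\beta_\tau+1/\gamma_\tau)^{-1}=\nu_\tau$. So $\kappa_-=\kappa_N$ for this choice.

As $N\to\infty$, a subsequence of the minimizers converges pointwise to an admissible pair $(u^*,v^*)$ with values in $[0,1]$. By Fatou's lemma, $\kappa(t)\le Q_t(u^*,v^*)\le\lim\kappa_N\le\kappa(t)$. This proves (i), by taking $N$ large.

Since $Q_t(u^*,v^*)$ is finite, $u^*_i\to0$ as $i\to+\infty$ and $v^*_l\to0$ as $l\to-\infty$. Given $\zeta\in(0,1/6)$, choose $I$ so that the entries $u_i^*$ with $i>I$ and $v_l^*$ with $l<-I$ are at most $\zeta$. Replace these entries by $0$ and divide all the others by $1-3\zeta$. The resulting pair is admissible, takes values in $[0,2]$ and costs at most $(1-3\zeta)^{-2}\kappa(t)$. Taking $\zeta$ small proves (ii).

\subsection*{Proof of Lemma \ref{lem:three}}

The conditional pmf $H$ of $X$ is supported on the integers $k$ with $\max\{0,U-V\}\le k\le U$, and
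\[
\frac{H(k+1)}{H(k)}=\frac{\alpha}{k+1}\cdot\frac{\beta}{V-U+k+1}\cdot\frac{U-k}{\gamma}.
\]
This ratio decreases in $k$, so $H$ is log-concave. Put $\nu=(1/\alpha+1/\beta+1/\gamma)^{-1}$. For $|k-\alpha|\le\Lambda^{0.7}$, each of the three factors is $1+O(\Lambda^{-0.3})$. Expanding their logarithms gives
\[
\log\frac{H(k+1)}{H(k)}=-\frac{k-k_1}{\nu}+O(\Lambda^{-0.6}),
\]
for some integer $k_1=\alpha+O(\Lambda^{0.6})$ that does not depend on $k$. By summation,
\[
H(k)/H(k_1)=\exp\big(-(k-k_1)^2/(2\nu)+o(1)\big),
\]
uniformly for $k-k_1=O(\sqrt\nu)$. Log-concavity then bounds $H(k)/H(k_1)$ by $C\exp(-c|k-k_1|/\sqrt\nu)$ for all $k$. Dominated convergence shows that $(X-k_1)/\sqrt\nu\Rightarrow\mathcal N$ under the conditional law.

\begin{thebibliography}{99}
\bibitem{AD16} R. Arratia and S. DeSalvo. Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example. \textit{Combin. Probab. Comput.} 25 (2016), 324--351.
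\bibitem{AT94} R. Arratia and S. Tavar\'e. Independent process approximations for random combinatorial structures. \textit{Adv. Math.} 104 (1994), 90--154.
\bibitem{ACG42} F. C. Auluck, S. Chowla and H. Gupta. On the maximum value of the number of partitions of $n$ into $k$ parts. \textit{J. Indian Math. Soc.} 6 (1942), 105--112.
\bibitem{Bender} E. A. Bender. Central and local limit theorems applied to asymptotic enumeration. \textit{J. Combin. Theory Ser. A} 15 (1973), 91--111.
\bibitem{BC16} P. Bertail and S. Cl\'emen\c{c}on. Sharp exponential inequalities in survey sampling: conditional Poisson sampling schemes. arXiv preprint, October 2016.
\bibitem{Can78} E. R. Canfield. On a problem of Rota. \textit{Adv. Math.} 29 (1978), 1--10.
\bibitem{Can98} E. R. Canfield. The size of the largest antichain in the partition lattice. \textit{J. Combin. Theory Ser. A} 83 (1998), 188--201.
\bibitem{Can03} E. R. Canfield. Integer partitions and the Sperner property. \textit{Theoret. Comput. Sci.} 307 (2003), 515--529.
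\bibitem{CE99} E. R. Canfield and K. Engel. An upper bound for the size of the largest antichain in the poset of partitions of an integer. \textit{Discrete Appl. Math.} 95 (1999), 169--180.
\bibitem{CH95} E. R. Canfield and L. H. Harper. Large antichains in the partition lattice. \textit{Random Structures Algorithms} 6 (1995), 89--104.
\bibitem{Efron} B. Efron. Increasing properties of P\'olya frequency functions. \textit{Ann. Math. Statist.} 36 (1965), 272--279.
\bibitem{Engel} K. Engel. \textit{Sperner Theory}. Cambridge University Press, 1997.
\bibitem{Fristedt} B. Fristedt. The structure of random partitions of large integers. \textit{Trans. Amer. Math. Soc.} 337 (1993), 703--735.
\bibitem{Hajek} J. H\'ajek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. \textit{Ann. Math. Statist.} 35 (1964), 1491--1523.
\bibitem{Har67} L. H. Harper. Stirling behavior is asymptotically normal. \textit{Ann. Math. Statist.} 38 (1967), 410--414.
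\bibitem{Har74} L. H. Harper. The morphology of partially ordered sets. \textit{J. Combin. Theory Ser. A} 17 (1974), 44--58.
\bibitem{Har85} L. H. Harper. On a continuous analog of Sperner's problem. \textit{Pacific J. Math.} 118 (1985), 411--425.
\bibitem{HK73} W. N. Hsieh and D. J. Kleitman. Normalized matching in direct products of partial orders. \textit{Stud. Appl. Math.} 52 (1973), 285--289.
\bibitem{Rota} G.-C. Rota. Research problem: a generalization of Sperner's theorem. \textit{J. Combin. Theory} 2 (1967), 104.
\end{thebibliography}

\end{document}
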